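\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\x}{\times}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Def}{\textbf}

\begin{document}

\title[Realizability of Whitehead products]{The realizability of Whitehead products is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


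\begin{abstract}
Any sequence of modules over a group is the sequence of homotopy groups of a space, and any positively graded rational Lie algebra arises from Whitehead products. We show that no algorithm decides whether prescribed integral Whitehead products are realizable, even when the fundamental group is infinite cyclic and the homotopy groups are torsion-free and lie in a fixed range of degrees. In the simply connected case, we show that the problem is at least as hard as Hilbert's tenth problem over $\Q$, and that it violates the local-global principle.
\end{abstract}

\maketitle

\section{Realization problem for Whitehead products}

The higher homotopy groups of a pointed connected space $X$ are modules over $\pi_1 X$, and they are linked by the Whitehead products $\pi_i X \x \pi_j X \to \pi_{i+j-1} X$. It is convenient to shift degrees and write
\[
L_i(X) = \pi_i \Om X \cong \pi_{i+1} X, \qquad i \geq 1.
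\]
Up to sign, the Whitehead product becomes the Samelson product, which is graded antisymmetric and satisfies the graded Jacobi identity.

\begin{definition}
A \Def{Lie system} $(\Ga, L)$ consists of a graded Lie ring $L = \bigoplus_{i \geq 1} L_i$ and a group $\Ga$ acting on $L$ by automorphisms. It is \Def{realizable} if it is isomorphic to $(\pi_1 X, L(X))$ for some pointed connected space $X$.
\end{definition}

The \textbf{realization problem for Whitehead products} asks which Lie systems are realizable. Only the products are prescribed; composition operations and higher order operations may be chosen at will. We will need only Lie systems of the following kind, each of which is specified by finitely many structure constants.

\begin{definition}
A Lie system $(\Ga,L)$ with $\Ga$ infinite cyclic is \Def{elementary} if $L$ is a finite direct sum of homogeneous copies of the trivial module $\Z$ and of the free module $\Z\Ga$, and all brackets between the free summands vanish.
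\end{definition}

\subsection*{Background on the problem}

The two classical results are affirmative.

\begin{example}
A Lie system with zero bracket is realizable. This is J.H.C.~Whitehead's realization of homotopy groups \cite{Whitehead49}.
\end{example}

\begin{example} \label{Rational}
If $\Ga = 1$ and $L$ is a rational vector space, then $(\Ga,L)$ is realizable, by a theorem of Quillen \cite{Quillen69}.
\end{example}

Over the integers, special cases involving few groups were studied by Miyazaki \cite{Miyazaki60} and Meyer \cite{Meyer60}. When all primary operations are prescribed, there are general obstruction theories \cite{Blanc95} \cite{BDG04}. Each obstruction depends on choices made at earlier stages, so these theories do not provide a decision procedure.

Diophantine equations have been encoded in homotopy theory before, notably by Anick in loop space homology \cite{Anick85}, and by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner in the extension problem \cite{CKMVW14}. In those problems the spaces are given. Here the unknowns have to be $k$-invariants, and the difficulty is Example \ref{Rational}: rationally, all higher order products can always be taken to be zero. We will exclude this trivial solution by an integrality argument at the prime $2$.

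\subsection*{Main results and organization}

\begin{theorem} \label{Undecidable}
No algorithm decides whether an elementary Lie system is realizable. This remains true for systems with $L_i = 0$ for all $i > 282$.
\end{theorem}

\begin{theorem} \label{SimplyConnected}
Consider Lie systems in which $\Ga = 1$ and $L$ is a free abelian group of finite rank with $L_i = 0$ for all $i > 282$.
\begin{enumerate}
 \item An algorithm deciding their realizability would yield an algorithm deciding whether a system of polynomial equations over $\Q$ has a rational solution.
 \item There is such an $L$ which is not realizable, although $L \ot \Q$ is realizable and $L \ot \Z_p$ is realizable for every prime $p$.
\end{enumerate}
\end{theorem}

Theorem \ref{Undecidable} is unconditional. In the simply connected case we prove only the reduction in Theorem \ref{SimplyConnected}(1), so undecidability there is contingent on that of Hilbert's tenth problem over $\Q$.

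Section \ref{sec:Base} introduces a family of $3$-stage spaces, and shows how Whitehead products can force a third order product to be rationally non-zero (Proposition \ref{Forcing}). Section \ref{sec:System} attaches a Lie system to any system of quadratic equations. Section \ref{sec:Criterion} relates realizations of the former to solutions of the latter (Theorem \ref{Criterion}). The two theorems above are deduced in Section \ref{sec:Examples}. Three proofs are postponed to Section \ref{sec:Proofs}.

\subsection*{Notations and conventions}

We write $P_i X$ for the $i$th Postnikov section of $X$, $\Z_p$ for the $p$-adic integers, and $A_{\Q}$ for $A \ot \Q$. Chains and homology are integral unless other coefficients are shown. A module over a graded Lie ring $\hh$ is regarded as an abelian ideal in its semidirect product with $\hh$.

For simply connected $X$, we identify $H_*(\Om X; \Q)$ with the enveloping algebra $\mathcal{U}(L(X)_{\Q})$, whose space of primitives is $L(X)_{\Q}$ \cite{MilnorMoore65}. As a model for the differential graded ring $C_*(\Om X)$ we use Adams' cobar construction \cite{Adams56} on the normalized chains of a $1$-reduced Kan complex. Maps out of this ring are given by twisting cochains.

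\section{Three-stage spaces} \label{sec:Base}

\subsection*{The base}

Let $T$ be a torus of rank $3$, and write $H^*(BT) = \Z[x,y,v]$. We regard $x,y,v$ as coordinates on $\pi_2 BT = \Z^3$, with standard basis $a_1,a_2,a_3$. Put
\[
q = x^2 + xy + y^2 - v^2, \qquad f = xy(x+y).
\]

\begin{definition}
Let $\bb$ be the graded Lie ring with $\bb_1 = \Z^3$, $\bb_2 = \Z w$ and $\bb_4 = \Z z$, zero in other degrees, whose only non-zero brackets are
\[
[a,a'] = \bigl( q(a+a') - q(a) - q(a') \bigr) w, \qquad a, a' \in \bb_1.
\]
In the quotient of $\mathcal{U}(\bb_{\Q})$ by its elements of degree greater than $4$, let $U$ be the lattice whose basis consists of $\gamma = \frac{1}{2}(w^2 - z)$ and the monomials $a_1^{\epsilon_1} a_2^{\epsilon_2} a_3^{\epsilon_3} w^j$ of degree at most $4$, with $\epsilon_i \in \{0,1\}$.
\end{definition}

Since $a_i^2 = q(a_i) w$ and $z = w^2 - 2\gamma$, the lattice $U$ is a $\bb$-module under left multiplication.

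Write $\xi_{\lambda}$ for the line bundle over $BT$ with first Chern class $\lambda$. For an odd integer $n = 2j+1$, the virtual bundle
\[
\xi_x + \xi_y + \xi_{-x-y} - \xi_v - \xi_{-v} - 1 - j (\xi_x - 1)(\xi_y - 1)(\xi_{x+y} - 1)
\]
has rank $0$ and Chern classes $c_1 = 0$, $c_2 = -q$, $c_3 = -nf$. Let $B_n$ be the homotopy fiber of the resulting map $BT \to BSU \to P_6 BSU$.

\begin{lemma} \label{Pontryagin}
For every odd $n$, there is an isomorphism $L(B_n) \cong \bb$ under which the module $H_{\leq 4}(\Om B_n)$ is isomorphic to $U$.
\end{lemma}

\begin{proof}
The non-zero homotopy groups of $B_n$ are $\pi_2 = \Z^3$, $\pi_3 = \pi_4 BSU = \Z$ and $\pi_5 = \pi_6 BSU = \Z$. The first $k$-invariant is $\pm q$, which gives the bracket on $\bb_1$ for a suitable generator $w$. The bracket $[w,w]$ has order at most $2$, hence vanishes. The other brackets vanish for degree reasons.

The fiber of $\Om B_n \to T$ is $P_4 \Om SU \simeq P_4 BU$. Multiplying it by the three circles $a_1,a_2,a_3$ gives an equivalence $(S^1)^3 \x P_4 BU \to \Om B_n$. In degrees at most $4$, the Pontryagin ring of $P_4 BU$ agrees with $H_* BU = \Z[b_1, b_2, \ldots]$. Generators of $\pi_2 BU$ and $\pi_4 BU$ have Hurewicz images $\pm b_1$ and $\pm(b_1^2 - 2b_2)$. Choosing the sign of $z$ appropriately, we get $b_2 = \gamma$.
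\end{proof}

Thus neither $\bb$ nor $U$ remembers $n$. The chain algebra does. Let $A_n$ be the graded ring with additive basis $1, \partial, \te, \zeta$ in degrees $0,1,3,4$, in which
\[
\partial \te = n \zeta
\]
and all other products of $\partial, \te, \zeta$ are zero. We give $A_n$ the zero differential.

\begin{lemma} \label{Twisting}
For each $\lambda \in \{x, y, x+y\}$, there is a map of differential graded rings $C_*(\Om B_n) \to A_n$ whose effect on $\bb$ is
\[
a \mapsto \lambda(a) \partial \quad (a \in \bb_1), \qquad w \mapsto 0, \qquad z \mapsto 2 \zeta.
\]
\end{lemma}

\begin{proof}
See Section \ref{sec:Proofs}.
\end{proof}

\subsection*{Forcing a $k$-invariant}

Let $\Z w'$ be the abelian Lie ring on a generator of degree $2$. Consider the module
\[
M = U \ot \Z[w']/(w'^2)
\]
over $\bb \x \Z w'$, shifted so that $1 \ot 1$ has degree $100$. It occupies the degrees $100$ to $106$.

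\begin{proposition} \label{Forcing}
Let $X$ be simply connected. Assume that $L(X)$ agrees with $\bb \x \Z w'$ in degrees at most $20$, and with the module $M$ in degrees $100$ to $106$. Then the $k$-invariant $\kappa \in H^6(P_3 X; \Z)$ of $P_5 X$ has non-zero image in rational cohomology.
\end{proposition}

\begin{proof}
See Section \ref{sec:Proofs}.
\end{proof}

\section{Lie systems from quadratic equations} \label{sec:System}

Let $(\Ga, R)$ be one of the pairs
\[
(1, \Z), \qquad (\langle t \rangle, \Z[t^{\pm 1}]), \qquad (1, \Z_p),
\]
where $\langle t \rangle$ is infinite cyclic. Let $V$ be the free $R$-module with basis $e_0, \ldots, e_k$, and let $W$ be a free $R$-module of finite rank. We write $\tau_0, \ldots, \tau_k$ for the coordinates of $\tau \in V$. Fix an $R$-bilinear map
\[
c \colon V \x V \to W.
\]
The system of equations to be encoded is $c(\tau,\tau) = 0$.

Let $\hh$ be the product of $\bb \x \Z w'$ with the abelian Lie ring having as a basis elements $s_0, \ldots, s_k$ of degree $21$, an element $r$ of degree $61$, and an element $r'$ of degree $79$. We use four $\hh$-modules. In each of them, any action that is not listed is zero. The first is $M$.

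\begin{definition}
For $\lambda = x$ or $y$, the module $G(\lambda)$ has a $\Z$-basis $g_0, g_1, g_2$, with
\[
a \cdot g_1 = \lambda(a) g_2 \quad (a \in \bb_1), \qquad z \cdot g_0 = 2 g_2.
\]
The degrees of $g_0,g_1,g_2$ are $110, 113, 114$ for $\lambda = x$, and $120, 123, 124$ for $\lambda = y$.
\end{definition}

\begin{definition} \label{ModuleD}
Let $D$ be the graded $R$-module with the following summands.
\[
\begin{array}{c|ccc|ccc|c|cc}
\text{summand} & G_0 & G_1 & G_2 & N_0 & N_1 & N_2 & E & Q_0 & Q_1 \\ \hline
\text{module} & R & V & R & R & V & W & R & R & V \\
\text{degree} & 200 & 203 & 204 & 218 & 221 & 224 & 261 & 279 & 282
\end{array}
\]
Define $R$-linear operators on $D$ by listing their non-zero components:
\begin{itemize}
 \item $\partial \colon G_1 \to G_2$ is $u \mapsto u_0$, and $\zeta \colon G_0 \to G_2$ is the identity.
 \item $s_i \colon G_0 \to N_1$ is $1 \mapsto e_i$; $\; s_i \colon G_1 \to N_2$ is $u \mapsto c(e_i, u)$; $\; s_i \colon E \to Q_1$ is $1 \mapsto -e_i$.
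 \item $r$ is the identity on each of $G_0 \to E$, $N_0 \to Q_0$ and $N_1 \to Q_1$.
 \item $r'$ is the identity on each of $G_0 \to Q_0$ and $G_1 \to Q_1$.
\end{itemize}
Let $a \in \bb_1$ act by $(x+y)(a) \partial$, let $z$ act by $2\zeta$, and let $s_i, r, r'$ act by the operators of the same name.
\end{definition}

The only non-zero composites of two of these operators are $r s_i = - s_i r \colon G_0 \to Q_1$. Hence $D$ is an $\hh$-module.

\begin{definition}
The Lie system of $c$ is $(\Ga, L^c)$, where
\[
L^c = \hh \ltimes \bigl( M \op G(x) \op G(y) \op D \bigr).
\]
The group $\Ga$ acts on $D$ through $R$, and trivially on the other summands.
\end{definition}

The summands of $L^c$ occupy disjoint sets of degrees, the largest degree being $282$. For $R = \Z[t^{\pm 1}]$ the system is elementary. For $R = \Z$ the group $L^c$ is free abelian of finite rank.

\section{Criterion for realizability} \label{sec:Criterion}

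We need one tool for building spaces and one for analyzing them.

\begin{lemma} \label{Semidirect}
Let $Y$ be a pointed connected space, and let $\mathcal{E}$ be a positively graded differential module over a differential graded ring quasi-isomorphic to $C_*(\Om Y)$. Then the Lie system $(\pi_1 Y, L(Y) \ltimes H_* \mathcal{E})$ is realizable. Here $\pi_1 Y$ and $L(Y)$ act on $H_* \mathcal{E}$ through $H_*(\Om Y)$.
\end{lemma}

\begin{proof}
See Section \ref{sec:Proofs}.
\end{proof}

\subsection*{Higher order products}

Let $X$ be simply connected, not necessarily of finite type. Apply homotopy transfer \cite[\S 10.3--10.4]{LodayVallette12} to Quillen's differential graded Lie model \cite{Quillen69}. This makes $\pi_*(X)_{\Q}$ a minimal $L_{\infty}$-algebra. We use the convention in which the operations
\[
\ell_j \colon \pi_*(X)_{\Q}^{\ot j} \to \pi_*(X)_{\Q}, \qquad j \geq 2,
\]
are graded symmetric of degree $-1$ for the grading of $\pi_*(X)$. The following facts are standard.
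\begin{enumerate}
 \item[(L1)] The operation $\ell_2$ is the bracket of $L(X)_{\Q}$, up to a sign depending only on the degree of the first argument.
 \item[(L2)] For any list of arguments, the sum of the terms $\ell_i(\ell_j(\ldots), \ldots)$ over all choices of the inner arguments, taken with Koszul signs, is zero.
 \item[(L3)] A pointed map induces an $L_{\infty}$-morphism $(\varphi_1, \varphi_2, \ldots)$ whose linear part $\varphi_1$ is the induced map on homotopy groups. Each $\varphi_j$ has degree $0$, and on three arguments
\[
\varphi_1 \ell_3 + \sum \varphi_2(\ell_2, \id) = \ell_3(\varphi_1,\varphi_1,\varphi_1) + \sum \ell_2(\varphi_2, \varphi_1).
\]
 \item[(L4)] For a space of finite type, the operations $\ell_j$ are dual to the differential of the Sullivan minimal model. They therefore represent the rational $k$-invariants.
\end{enumerate}
In every use of (L2) below, all arguments but one lie in even homotopy groups, so no Koszul signs occur.

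\begin{theorem}[Criterion for realizability] \label{Criterion}
Let $c \colon V \x V \to W$ be as in Section \ref{sec:System}.
\begin{enumerate}
 \item[(a)] If $c(\tau,\tau) = 0$ for some $\tau \in V$ such that $\tau_0$ is an odd integer, then $(\Ga, L^c)$ is realizable.
 \item[(b)] Let $R = \Z$ or $\Z[t^{\pm 1}]$. If $(\Ga, L^c)$ is realizable, then $c(\tau,\tau) = 0$ for some $\tau \in V_{\Q}$ with $\tau_0 = 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $n = \tau_0$ and
\[
Y = B\Ga \x B_n \x K(\Z,3) \x K(\Z,22)^{k+1} \x K(\Z,62) \x K(\Z,80).
\]
Then $L(Y) = \hh$, with trivial action of $\pi_1 Y = \Ga$. The tensor product $C$ of the chain algebras of the loop spaces of the factors is a model for $C_*(\Om Y)$. By Lemma \ref{Semidirect}, it suffices to exhibit each of the four modules as the homology of a differential $C$-module.

The fundamental cocycle of $K(\Z,j+1)$ is a twisting cochain with values in $\Z[u]/(u^2)$, where $u$ has degree $j$. We thus obtain a map
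\[
C \to \Z\Ga \ot C_*(\Om B_n) \ot \Z[w']/(w'^2) \ot \Lambda[s_0, \ldots, s_k, r, r'],
\]
and it is enough to construct modules over the target. Tensor factors that are not mentioned act through their augmentations.

For $M$, take the quotient of $C_*(\Om B_n)$ by the chains of degree greater than $4$ and their boundaries, tensor it with $\Z[w']/(w'^2)$, and shift degrees. The homology is $M$ by Lemma \ref{Pontryagin}.

For $G(\lambda)$, let $A_n$ act by $\te g_0 = n g_1$, $\partial g_1 = g_2$ and $\zeta g_0 = g_2$. Restrict along the map of Lemma \ref{Twisting} for the linear form $\lambda$.

For $D$, supplement the operators of Definition \ref{ModuleD} by the $R$-linear operator $\te$ of degree $3$ with components
\begin{align*}
G_0 &\to G_1, \quad 1 \mapsto \tau, & N_0 &\to N_1, \quad 1 \mapsto \tau, \\
Q_0 &\to Q_1, \quad 1 \mapsto -\tau, & N_1 &\to N_2, \quad u \mapsto -c(u,\tau).
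\end{align*}
The equation $c(\tau,\tau) = 0$ says that $\te^2 = 0$. We have $\partial \te = \tau_0 \zeta$, and the remaining products of $\partial, \te, \zeta$ vanish. So $D$ is an $A_n$-module. Moreover, $\te$ anticommutes with $s_i$, $r$ and $r'$. Indeed, the only cases involving non-zero terms are
\begin{align*}
(s_i \te + \te s_i)(1_{G_0}) &= c(e_i,\tau) - c(e_i,\tau), \\
(r \te + \te r)(1_{N_0}) &= \tau - \tau, \\
(r' \te + \te r')(1_{G_0}) &= \tau - \tau.
\end{align*}
Thus $D$, with zero differential, is a module over $\Z\Ga \ot A_n \ot \Lambda[s_0, \ldots, s_k, r, r']$. Restricting along the map of Lemma \ref{Twisting} for $\lambda = x+y$ gives the required action of $\hh$.

(b) Let $X$ be the universal cover of a realization, and identify $L(X)$ with $L = L^c$. Define a rational cubic form $F(x,y,v)$ by
\[
\tfrac{1}{6} \ell_3(a,a,a) = F(a) z, \qquad a \in (L_1)_{\Q} = \Q^3.
\]
For such $a$, put
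\[
\te_j^a(m) = \tfrac{1}{j!} \ell_{j+1}(a, \ldots, a, m), \qquad \omega_j = \tfrac{1}{j!} \ell_j(a, \ldots, a).
\]
The operator $\te_j^a$ has degree $2j-1$, and $\te_1^a = \pm [a,-]$. Applying (L2) to $d$ copies of $a$ and one element $m$, and dividing by $d!$, we get
\begin{equation} \label{Jacobi}
\sum_{\substack{i+j = d \\ i,j \geq 1}} \te_i^a \te_j^a (m) + \sum_{\substack{i+j = d \\ i \geq 2, \, j \geq 0}} \tfrac{1}{j!} \ell_{j+2}(\omega_i, a, \ldots, a, m) = 0.
\end{equation}
From now on, assume $q(a) = 0$. Then $\omega_2 = 0$ and $\omega_3 = F(a) z$. Also $\omega_4 = 0$, since $L_6 = 0$.

\textbf{Step 1: $F \equiv \nu f$ modulo $q$, for some non-zero $\nu \in \Q$.}

By (L4), the rational $k$-invariant of $P_5 X$ is the class of $\pm F$ in
\[
H^*(P_3 X; \Q) = \Q[x,y,v]/(q) \ot H^*(K(\Z,3);\Q).
\]
Proposition \ref{Forcing} shows that $q$ does not divide $F$.

If $[a,m] = 0$, then \eqref{Jacobi} with $d = 3$ reads
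\begin{equation} \label{Cubic}
[a, \te_2^a(m)] = \pm F(a) [z,m],
\end{equation}
with a sign independent of $a$. Take $m = g_0 \in G(x)$. The left side is $x(a)$ times a rational multiple of $g_2$, and the right side is $\pm 2 F(a) g_2$. So $F(a) = 0$ whenever $x(a) = 0$. In the same way, $m = g_0 \in G(y)$ and $m = 1_{G_0}$ show that $F(a) = 0$ whenever $y(a) = 0$ or $(x+y)(a) = 0$. Hence $F$ vanishes at the six distinct points
\[
(0:1:\pm 1), \qquad (1:0:\pm 1), \qquad (1:-1:\pm 1)
\]
of the smooth conic $q = 0$, as does $f$. On this conic, cubic forms are sections of a line bundle of degree $6$. Two non-zero sections with the same six zeros are proportional, which proves the claim.

\textbf{Step 2: The vector $\tau$.}

Let $\tau(a) = \te_2^a(1_{G_0}) \in (G_1)_{\Q} = V_{\Q}$. Its coordinate $\tau_0(a)$ is a quadratic form in $a$ with values in $R_{\Q}$. By \eqref{Cubic} and Step 1,
\[
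(x+y)(a) \, \tau_0(a) = \pm 2 \nu f(a).
\]
Therefore $\tau_0(a) = \pm 2 \nu \, x(a) y(a)$ at the infinitely many rational points of the conic where $x + y \neq 0$. A quadratic form vanishing at infinitely many points of a smooth conic vanishes on all of it, so this equality holds whenever $q(a) = 0$.

Now fix $a = (1,-1,1)$, and write $\te = \te_2^a$ and $\tau = \tau(a)$. Then
\[
F(a) = 0 \qquad \text{and} \qquad \tau_0 = \pm 2 \nu \in \Q \setminus \{0\}.
\]
It remains to show that $c(\tau,\tau) = 0$, since we may then divide $\tau$ by $\tau_0$.

\textbf{Step 3: Computation of $\te$ on generators of $N_0$ and $N_1$.}

Let $(s,m)$ be one of the pairs $(s_i, 1_{G_0})$, $(r', 1_{G_0})$, $(r, 1_{N_0})$. Apply (L2) to $(a,a,s,m)$. The inner terms $\ell_2(a,a)$, $\ell_2(a,s)$ and $\ell_2(a,m)$ vanish. So does $\ell_3(a,a,s)$, because $L_{24} = L_{64} = L_{82} = 0$. The term $\ell_2(\ell_3(a,s,m),a)$ lies in degree $224$ or $282$ of $L_{\Q}$, where the image of $[a,-]$ is zero. The two remaining terms give
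\[
\te [s,m] = - [s, \te m].
\]
The first two pairs yield
\[
\te(e_i) = -c(e_i,\tau) \quad \text{for } e_i \in N_1, \qquad \te(1_{Q_0}) = -\tau.
\]
The third yields $[r, \te(1_{N_0})] = -\te(1_{Q_0}) = \tau$. Since $r \colon N_1 \to Q_1$ is the identity, we get $\te(1_{N_0}) = \tau$.

\textbf{Step 4: The map $\te \colon (N_1)_{\Q} \to (N_2)_{\Q}$ is $R$-linear.}

There is nothing to prove if $R = \Z$. Otherwise, the action of $t$ on $L$ is induced by a pointed self-equivalence of $X$. Apply (L3) to $(a,a,m)$ with $m \in N_1$. We have $\ell_2(a,a) = \ell_2(a,m) = 0$. We also have $\varphi_2(a,a) = \varphi_2(a,m) = 0$, because $L_3 = L_{223} = 0$. Since $ta = a$, what remains is $t \, \te(m) = \te(tm)$.

\textbf{Step 5: The equations.}

Apply \eqref{Jacobi} with $d = 4$ and $m = 1_{N_0}$. The elements $\omega_2, \omega_3, \omega_4$ all vanish, as $F(a) = 0$. Moreover $\te_1^a(m) = \te_3^a(m) = 0$, because $L_{219} = L_{223} = 0$. Thus $\te \te(1_{N_0}) = 0$. By Steps 3 and 4,
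\[
0 = \te(\tau) = \sum_i \tau_i \, \te(e_i) = - \sum_i \tau_i \, c(e_i,\tau) = -c(\tau,\tau). \qedhere
\]
\end{proof}

\section{Undecidability and non-realizable examples} \label{sec:Examples}

Any finite system of polynomial equations over $R$ can be rewritten effectively as a system of degree at most $2$, by introducing new unknowns for products of unknowns. This does not affect solvability in any commutative $R$-algebra. A system of degree at most $2$ in unknowns $\tau_1, \ldots, \tau_k$ can in turn be written as
\begin{equation} \label{Standard}
c(\tau,\tau) = 0, \qquad \tau_0 = 1,
\end{equation}
for a bilinear map $c$, which need not be symmetric.

\subsection*{Infinite cyclic fundamental group}

We define the integers inside the ring of Laurent polynomials by evaluation at $t=1$. This device goes back to Denef \cite{Denef78}; see Pappas \cite{Pappas85} for Laurent polynomial rings.

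\begin{proof}[Proof of Theorem \ref{Undecidable}]
Given a polynomial $P$ in $m$ variables with integer coefficients, consider the system
\begin{equation} \label{Laurent}
\begin{gathered}
u_i u_i' = 1, \qquad u_i - 1 = (t-1) y_i \qquad (1 \leq i \leq m), \\
P(y_1, \ldots, y_m) = (t-1) b
\end{gathered}
\end{equation}
over $R = \Z[t^{\pm 1}]$, in the unknowns $u_i, u_i', y_i, b$. Put it in the form \eqref{Standard}. The elementary Lie system $(\Ga, L^c)$ is computable from $P$.

Suppose $P(n_1, \ldots, n_m) = 0$ with $n_i \in \Z$. Set $u_i = t^{n_i}$, $u_i' = t^{-n_i}$ and $y_i = (t^{n_i} - 1)/(t-1)$. Then $y_i(1) = n_i$, so $t-1$ divides $P(y_1, \ldots, y_m)$ in $R$. Thus \eqref{Laurent} is solvable in $R$, and $(\Ga, L^c)$ is realizable by Theorem \ref{Criterion}(a).

Conversely, suppose $(\Ga, L^c)$ is realizable. By Theorem \ref{Criterion}(b), the system \eqref{Laurent} has a solution in $\Q[t^{\pm 1}]$. Each $u_i$ is a unit with $u_i(1) = 1$, so $u_i = t^{n_i}$ for some integer $n_i$. It follows that $y_i(1) = n_i$ and $P(n_1, \ldots, n_m) = 0$.

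Hence $(\Ga, L^c)$ is realizable if and only if $P$ has an integer zero. No algorithm decides the latter, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich93}.
\end{proof}

\subsection*{Simply connected case}

\begin{proof}[Proof of Theorem \ref{SimplyConnected}]
(1) An algorithm deciding the existence of rational points on projective varieties over $\Q$ yields one for arbitrary varieties. This is due to R.~Robinson; see \cite[Theorem 1.1]{Poonen09} for a stronger statement. So consider a system of homogeneous equations with integer coefficients in unknowns $y_0, \ldots, y_m$. For each $j$, set $y_j = 1$ and put the resulting system in the form \eqref{Standard}, with bilinear map $c_j$ over $R = \Z$.

If some $L^{c_j}$ is realizable, then the homogeneous system has a non-zero rational solution, by Theorem \ref{Criterion}(b). Conversely, a non-zero rational solution can be scaled to have coprime integer coordinates, one of which, say $y_j$, is odd. Then the system \eqref{Standard} for $c_j$ has a rational solution with odd denominators. Clearing them gives $\tau \in V$ with $c_j(\tau,\tau) = 0$ and $\tau_0$ odd. So $L^{c_j}$ is realizable by Theorem \ref{Criterion}(a).

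Testing the $m+1$ Lie rings $L^{c_j}$ therefore decides whether the projective variety has a rational point.

(2) Take $V = \Z^5$, $W = \Z$ and $c(\tau,\tau') = \sum_{i=0}^4 \tau_i \tau_i'$. The system \eqref{Standard} is
\[
1 + \tau_1^2 + \tau_2^2 + \tau_3^2 + \tau_4^2 = 0.
\]
It has no rational solution, so $L^c$ is not realizable. On the other hand, $L^c \ot \Q$ is realizable by Example \ref{Rational}.

The equation is solvable in every $\Z_p$. For odd $p$ this follows from Hensel's lemma, as $-1$ is a sum of two squares modulo $p$. For $p = 2$, take $(\sqrt{-7},2,1,1)$. Theorem \ref{Criterion}(a) with $R = \Z_p$ now gives a simply connected space $X$ with
\[
L(X) = \hh \ltimes \bigl( M \op G(x) \op G(y) \op (D \ot \Z_p) \bigr).
\]
Its homotopy groups are free of finite rank over $\Z$ or $\Z_p$, so the $p$-completion of $X$ has the $p$-completed homotopy groups. The brackets of the completion are determined by those of $X$, because biadditive maps between finitely generated $\Z_p$-modules are $\Z_p$-bilinear. Hence the $p$-completion of $X$ realizes $L^c \ot \Z_p$.
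\end{proof}

\begin{remark}
In the last example, the obstruction is that $-1$ is not a sum of squares of real numbers. The prime $2$ serves only to rule out the solution $\tau = 0$ of the homogeneous equation.
\end{remark}

\section{Proofs} \label{sec:Proofs}

\subsection*{Chain level constructions}

\begin{proof}[Proof of Lemma \ref{Semidirect}]
Let $G$ be a simplicial group modeling $\Om Y$. Quasi-isomorphic differential graded rings have equivalent homotopy categories of modules. Moreover, non-negatively graded differential modules over the normalized chains of $G$ have the same homotopy category as simplicial $\Z[G]$-modules \cite[Theorem 1.1]{SchwedeShipley03}. These equivalences preserve homology as a module over $H_*(G)$. We may thus represent $\mathcal{E}$ by a simplicial $\Z[G]$-module $S$, with $\pi_* S = H_* \mathcal{E}$.

Let $X$ be the classifying space of the simplicial group $S \rtimes G$. Then $\pi_* \Om X = \pi_* S \op \pi_* G$, and $\pi_0 G$ acts as required. Samelson products within $\pi_* G$ are unchanged, and those within $\pi_* S$ vanish because $S$ is abelian. The commutator of $g \in G$ and $m \in S$ is $(g-1)m$. For $\alpha \in \pi_i G$ with $i \geq 1$, composing with $g \mapsto g - 1 \in \Z[G]$ gives the Hurewicz image of $\alpha$. So the bracket with $\alpha$ on $\pi_* S$ is multiplication by that image.
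\end{proof}

\begin{proof}[Proof of Lemma \ref{Twisting}]
Write $f = \lambda g$, with $g$ a quadratic form. Use the minimal simplicial model of $BT$, and choose cocycles on it representing $\lambda$ and $g$. We denote these cocycles, and their pullbacks to $B_n$, by the same letters. For a $5$-cochain $h$ on $B_n$, the expression
\[
\lambda \cdot \partial + g \cdot \te + h \cdot \zeta
\]
is a twisting cochain with values in $A_n$ exactly when $\delta h = \epsilon n \, \lambda \cup g$, where $\epsilon = \pm 1$ is fixed by the sign conventions.

The map of pairs $(BT, B_n) \to (P_6 BSU, *)$ pulls $-\epsilon c_3$ back to a class in $H^6(BT, B_n)$ whose image in $H^6(BT)$ is $\epsilon n f$. Represent this relative class by the cocycle $\epsilon n \, \lambda \cup g$ on $BT$ together with a cochain $h$ on $B_n$ whose coboundary is its pullback. This $h$ gives a twisting cochain, and hence a map $C_*(\Om B_n) \to A_n$.

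The image of an element of $\pi_i B_n$ is found, up to a sign depending on $i$, by evaluating the twisting cochain on a representative $\Delta^i / \partial \Delta^i \to B_n$. Thus $a \in \bb_1$ maps to $\pm \lambda(a) \partial$ and $w$ maps to $0$. A representative of $z$ becomes constant in the minimal model of $BT$. So $h(z)$ is, up to sign, the value of our relative class on a generator of $\pi_6(BT, B_n) \cong \pi_6 BSU$. By Bott's integrality theorem, $c_3$ takes the value $\pm 2$ on that generator. So $z$ maps to $\pm 2 \zeta$.

Finally, $(\partial, \te, \zeta) \mapsto (\epsilon_1 \partial, \epsilon_1 \epsilon_2 \te, \epsilon_2 \zeta)$ is an automorphism of $A_n$ for any signs $\epsilon_1, \epsilon_2$. Composing with a suitable one removes both signs.
\end{proof}

\subsection*{An integrality condition}

The action of $\mathcal{U}(L(X)_{\Q})$ on $L(X)_{\Q}$ is determined by the Whitehead products. The next lemma shows that certain elements with denominators must preserve the integral lattice.

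\begin{lemma} \label{Integrality}
Let $X$ be simply connected, and let $u \in H_j(\Om X; \Q)$ be the Hurewicz image of a stable homotopy class of $\Om X_+$. If $m \in L_i(X)$ with $i \geq j+2$, then $u \cdot m$ lies in the image of $L_{i+j}(X) \to L_{i+j}(X)_{\Q}$.
\end{lemma}

\begin{proof}
Let $G$ be a topological group modeling $\Om X$, and represent $m$ by $\mu \colon S^i \to G$. Conjugation defines a map
\[
G_+ \wedge S^i \to G, \qquad (g, \sigma) \mapsto g \mu(\sigma) g^{-1}.
\]
In rational homology, it sends $u \x [S^i]$ to the adjoint action of $u$ on the primitive element $m$, which is $u \cdot m$. The space $G_+ \wedge S^i$ is $(i-1)$-connected and $j \leq i-2$. By the Freudenthal theorem, $u \x [S^i]$ is the Hurewicz image of a map $S^{i+j} \to G_+ \wedge S^i$. Composing the two maps gives the desired element of $\pi_{i+j} G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Forcing}]
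Note that $P_3 X = P_4 X$. Assume that $\kappa$ is rationally zero. We will derive a contradiction. Let $\beta_i \in H_{2i}(\CP^{\infty})$ be the standard generators, so that $\beta_1^2 = 2 \beta_2$.

\textbf{Step 1: The class $w$ extends to a map $K(\Z,3) \to P_5 X$.}

The first $k$-invariant of $X$ corresponds to the quadratic map $\eta^* \colon \pi_2 X \to \pi_3 X$ \cite{Whitehead50}; see also \cite[\S 4]{BauesFrankland12}. We have $2 \eta^*(a) = \pm [a,a] = \pm 2 q(a) w$, and $\pi_3 X$ is torsion-free. So this $k$-invariant is $\pm q \cdot w$.

Let $\Fl$ be the flag manifold $SU(3)/T^2$. It has $\pi_2 = \Z^2$, $\pi_3 = \Z$ and $\pi_4 = 0$. Its first $k$-invariant is $\pm(x^2 + xy + y^2)$, the restriction of $\pm q$ to $v = 0$. Hence there is a map $P_3 \Fl \to P_3 X$ taking a generator of $\pi_3$ to $w$.

The map $\Fl \to P_3 \Fl$ is $5$-connected, so it is surjective on $H_5$. Since $\Fl$ has cells only in even dimensions, $H_5(P_3 \Fl) = 0$. By the universal coefficient theorem, $H^6(P_3 \Fl; \Z)$ injects into $H^6(P_3 \Fl; \Q)$. Thus $\kappa$ pulls back to zero on $P_3 \Fl$, and our map lifts to $P_5 X$. Restrict the lift to the $2$-connected cover $K(\Z,3)$ of $P_3 \Fl$.

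\textbf{Step 2: Two maps $\CP^2 \to \Om X$.}

Looping the map of Step 1 gives a map $\CP^{\infty} \to \Om P_5 X$ that respects Pontryagin products. The map $\Om X \to \Om P_5 X$ is $21$-connected, so the restriction to $\CP^2$ lifts to a map $\phi \colon \CP^2 \to \Om X$. In rational homology it satisfies
\[
\phi_* \beta_1 = w, \qquad \phi_* \beta_2 = \tfrac{1}{2} w^2.
\]
Since $\pi_3 \Om X = 0$, the class $w' \colon S^2 \to \Om X$ extends to a map $\phi' \colon \CP^2 \to \Om X$. Both $\phi'_* \beta_2$ and $\frac{1}{2} w'^2$ have reduced coproduct $w' \ot w'$, so their difference is primitive. Hence, for some $\rho \in \Q$,
\[
\phi'_* \beta_1 = w', \qquad \phi'_* \beta_2 = \tfrac{1}{2} w'^2 + \rho z.
\]

\textbf{Step 3: The contradiction.}

Both $6$-cells of $\CP^2 \wedge \CP^2$ are attached to the bottom cell by $\eta$, so their difference is spherical. The smash product splits off the product stably. Therefore
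\[
\beta_2 \x \beta_1 - \beta_1 \x \beta_2 \in H_6(\CP^2 \x \CP^2)
\]
is the Hurewicz image of a stable homotopy class. So is its image under the pointwise product of $\phi$ and $\phi'$, namely
\[
u = \tfrac{1}{2} w^2 w' - \tfrac{1}{2} w w'^2 - \rho \, w z.
\]
Apply Lemma \ref{Integrality} to $u$ and $m = 1 \ot 1 \in L_{100}(X)$. The element $w'^2$ acts as zero on $M$. So does $wz$, because $U$ vanishes in degrees greater than $4$. We conclude that
\[
u \cdot m = \tfrac{1}{2} \, w^2 \ot w'
\]
lies in $M$. This is impossible, since $w^2 \ot w'$ belongs to a $\Z$-basis of $M$.
\end{proof}

\end{document}
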